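# Determined morphisms and Serre duality without finiteness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause proved that a Hom-finite triangulated category over a commutative artinian ring has right determined morphisms if and only if it has a Serre functor. We remove the base ring and the finiteness assumption, and show that finiteness is a consequence. If Auslander's existence theorem for determined morphisms holds on both sides in an idempotent complete triangulated category, then all endomorphism rings are artinian and an intrinsic form of Serre duality holds. The converse is also true. We characterise the one-sided property in the same generality. It implies the two-sided property whenever the morphism groups are countably generated over a commutative noetherian ring.

## 1. Introduction

Throughout, $\mathsf T$ is an idempotent complete triangulated category with suspension $\Sigma$. Idempotent completeness is no real restriction (Remark 2.3). We write $\Gamma_C=\operatorname{End}(C)$, so that $\operatorname{Hom}(C,X)$ is a right $\Gamma_C$-module. The injective envelope of a module $M$ is $E(M)$.

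Following Auslander [Au1], a morphism $\alpha\colon X\to Y$ is *right $C$-determined* if a morphism $\alpha'\colon X'\to Y$ factors through $\alpha$ whenever $\alpha'\varphi$ does for all $\varphi\colon C\to X'$. Following Krause [K1], $\mathsf T$ *has right determined morphisms* if it satisfies two axioms.

* **(E)** For all objects $C,Y$ and every $\Gamma_C$-submodule $H\subseteq\operatorname{Hom}(C,Y)$, there is a right $C$-determined morphism $\alpha\colon X\to Y$ with $\operatorname{Im}\operatorname{Hom}(C,\alpha)=H$.
* **(D)** Every morphism is right determined by some object.

It *has left determined morphisms* if $\mathsf T^{\mathrm{op}}$ satisfies these axioms.

### Previous results

Suppose that $\mathsf T$ is essentially small and linear over a commutative artinian ring, with morphism modules of finite length. Krause [K1, Theorem 4.2] proved that the following are equivalent: $\mathsf T$ has a Serre functor; $\mathsf T$ is a dualising variety; $\mathsf T$ has right determined morphisms. His proof uses the equivalence between Serre duality and the existence of Auslander–Reiten triangles, due to Reiten and Van den Bergh [RV].

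Chen and Le [CL, Proposition 2.1] showed that a Hom-finite additive category has determined morphisms on both sides exactly when it is a dualising variety. Jiao and Le [JL, Theorem 7.2] proved an analogue of Krause's theorem for exact categories. Zhao, Tan and Huang [ZTH] treated extriangulated categories. For triangulated categories, all these results assume finite length over a commutative artinian ring.

Beyond that setting, Liu and Niu [LN] relate Auslander–Reiten triangles to Serre functors in Krull–Schmidt categories with Matlis reflexive morphism modules. There are also existence and duality theorems for compact objects in large categories [K2, OPS]. These results do not characterise the categories that have determined morphisms.

### New results

If $\Gamma_C$ is local, let $E_C$ be the injective envelope of the simple right $\Gamma_C$-module.

**Definition.** The category $\mathsf T$ has *intrinsic Serre duality* if all rings $\Gamma_X$ are left and right artinian, and there is a permutation $\mathbb S$ of the isomorphism classes of indecomposable objects such that
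$$\operatorname{Hom}(-,\mathbb SC)\cong\operatorname{Hom}_{\Gamma_C}(\operatorname{Hom}(C,-),E_C).$$
Such a category is Krull–Schmidt, and we extend $\mathbb S$ additively to all objects.

The first two theorems need no base ring and no finiteness, smallness or Krull–Schmidt assumption.

**Theorem A.** *The following are equivalent.*

1. *$\mathsf T$ has right and left determined morphisms.*
2. *$\mathsf T$ and $\mathsf T^{\mathrm{op}}$ satisfy* (E).
3. *$\mathsf T$ satisfies* (E) *and is Krull–Schmidt with Auslander–Reiten triangles.*
4. *$\mathsf T$ is Krull–Schmidt with Auslander–Reiten triangles, and all $\Gamma_X$ are right noetherian.*
5. *$\mathsf T$ has intrinsic Serre duality.*

*In this case every morphism with cone $Z$ is right determined by $\mathbb S^{-1}Z$.*

**Theorem B.** *The category $\mathsf T$ has right determined morphisms if and only if the representable functors $\operatorname{Hom}(-,Y)$ are, up to isomorphism, exactly the functors*
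$$\operatorname{Hom}_{\Gamma_C}(\operatorname{Hom}(C,-),E(M)),$$
*where $C\in\mathsf T$ and $M$ is a finitely generated right $\Gamma_C$-module. In this case $\mathsf T$ is Krull–Schmidt, and all quotients of the $\Gamma_C$-modules $\operatorname{Hom}(C,Y)$ have finite Goldie dimension.*

Under a weak bound on size, one side implies the other. In an $R$-linear triangulated category, $\Sigma$ is understood to be $R$-linear.

**Theorem C.** *Assume one of the following.*

* *(a) Each $\operatorname{Hom}(X,Y)$ is finitely generated over $\Gamma_X$.*
* *(b) $\mathsf T$ is linear over a commutative noetherian ring $R$, and each $\operatorname{Hom}(X,Y)$ is generated over $R$ by fewer than $2^{\aleph_0}$ elements.*

*Then $\mathsf T$ has right determined morphisms if and only if it satisfies the conditions of Theorem A.*

Case (b) includes all categories with countable morphism sets, and all categories with morphism spaces of countable dimension over a field.

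For a commutative ring $R$, put $D=\operatorname{Hom}_R(-,E_R)$, where $E_R$ is the minimal injective cogenerator. A *Serre functor* is an autoequivalence $\mathbb S$ with natural isomorphisms $D\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(Y,\mathbb SX)$.

**Corollary D.** *Let $\mathsf T$ be $R$-linear, and assume one of the following.*

* *(a) $R$ is any commutative ring, and all morphism modules are finitely generated.*
* *(b) $R$ is an algebraically closed field, and all morphism spaces have dimension less than $\min(|R|,2^{\aleph_0})$.*

*Then $\mathsf T$ has right determined morphisms if and only if all morphism modules have finite length over $R$ and $\mathsf T$ has a Serre functor.*

Case (a) with $R$ artinian is Krause's equivalence. For $R=\mathbb C$ the bound in (b) is sharp. Section 7 also shows that the classical notion of Serre functor cannot replace the intrinsic one.

One question is left open. I do not know whether right determined morphisms imply left determined morphisms when neither hypothesis of Theorem C holds.

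The functorial method goes back to [Au1, K1, K2]. Proposition 3.1 is modelled on arguments for left Kasch rings whose finitely generated right modules embed in free modules [NY, Chapter 7]. The Krull–Schmidt assertion in Theorem B is an analogue of Osofsky's theorem that injective cogenerator rings are semiperfect [Os].

## 2. Functors

A *functor* means an additive functor $\mathsf T^{\mathrm{op}}\to\mathsf{Ab}$, unless it is called covariant. Put $P_Y=\operatorname{Hom}(-,Y)$. A functor is *finitely generated* if it is a quotient of some $P_Y$. It is *finitely presented* if it is the cokernel of some $P_\alpha$. A $\Gamma_C$-submodule $N\subseteq F(C)$ generates a subfunctor of $F$ whose value at $C$ is $N$.

Call $F$ *$C$-determined* if every nonzero subfunctor of $F$ is nonzero at $C$, and *determined* if this holds for some $C$. The property passes to subfunctors and persists when $C$ is replaced by $C\oplus C'$. By definition, $\alpha$ is right $C$-determined if and only if $\operatorname{Coker}P_\alpha$ is $C$-determined.

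For a right $\Gamma_C$-module $M$ put
$$Q_CM=\operatorname{Hom}_{\Gamma_C}(\operatorname{Hom}(C,-),M).$$
This functor is $C$-determined and has value $M$ at $C$. Evaluation at $C$ identifies natural transformations $F\to Q_CM$ with $\Gamma_C$-linear maps $F(C)\to M$. Hence $Q_C$ is fully faithful and sends injective modules to injective functors.

The unit $F\to Q_C(F(C))$ is a monomorphism exactly when $F$ is $C$-determined. In that case
$$F\subseteq Q_CE(F(C))\quad\text{is an essential extension},\tag{2.1}$$
because every nonzero subfunctor of the right-hand side is nonzero at $C$, and so meets $F(C)$.

**Lemma 2.1.**

* *(a) A functor is finitely presented if and only if it is finitely generated and embeds in a representable functor.*
* *(b) If $F'\subseteq F$ are finitely presented, then every map $F'\to P_Z$ extends to $F$.*
* *(c) If $\Gamma_Z$ is local, then any two nonzero subfunctors of $P_Z$ have nonzero intersection.*
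* *(d) For $w\colon C\to Z$, the functor $\operatorname{Im}P_w$ is simple if and only if the covariant functor $\operatorname{Im}\operatorname{Hom}(w,-)$ is simple.*

*Proof.* Rotating a triangle on $\alpha\colon X\to Y$ gives a sequence
$$K\xrightarrow{\kappa}X\xrightarrow{\alpha}Y\xrightarrow{\beta}\Sigma K$$
on which all representable functors of either variance are exact. We call $\kappa$ a weak kernel and $\beta$ a weak cokernel of $\alpha$.

(a) We have $\operatorname{Coker}P_\alpha\cong\operatorname{Im}P_\beta$ and $\operatorname{Im}P_\alpha\cong\operatorname{Coker}P_\kappa$.

(b) Embed $F$ in some $P_Y$ and write $F'=\operatorname{Im}P_\alpha$. The composite $P_X\to F'\to P_Z$ equals $P_\psi$ for some $\psi$ with $\psi\kappa=0$. Thus $\psi=f\alpha$ for some $f$, and $P_f|_F$ is the required extension.

(c) Let $U,V\subseteq P_Z$ be finitely generated with $U\cap V=0$. By (b), the monomorphism $P_Z\to P_Z/U\oplus P_Z/V$ splits. So $1_Z=a+b$, where $P_a$ kills $U$ and $P_b$ kills $V$. One of $a,b$ is invertible, so $U=0$ or $V=0$.

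(d) Suppose that $\operatorname{Im}P_w$ is simple and $hw\ne0$. Then $P_h$ is injective on $\operatorname{Im}P_w$. Hence $w$ kills a weak kernel of $hw$, and so $w=ghw$ for some $g$. Thus every nonzero element of $\operatorname{Im}\operatorname{Hom}(w,-)$ generates it. The converse is dual. ∎

For a submodule $H\subseteq\operatorname{Hom}(C,Y)$, define $U_H\subseteq P_Y$ by
$$U_H(X)=\{f\colon X\to Y\mid f\varphi\in H\text{ for all }\varphi\colon C\to X\}.$$
This is the unique subfunctor $U$ with $U(C)=H$ for which $P_Y/U$ is $C$-determined. The next lemma is a version of [CL, Section 2] without finiteness assumptions.

**Lemma 2.2.**

* *(a) Axiom* (E) *holds if and only if every finitely generated determined functor is finitely presented. In that case every $U_H$ is finitely generated and every simple functor is finitely presented.*
* *(b) Axiom* (D) *holds if and only if every representable functor is determined. If $P_Z$ is $C$-determined, then every morphism with cone $Z$ is right $C$-determined.*

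*Proof.* Axiom (E) says that each $U_H$ is finitely generated, or equivalently that each $P_Y/U_H$ is finitely presented. These quotients are exactly the finitely generated determined functors, and they include all simple functors.

For (b), note that $P_Y$ is the cokernel functor of $0\to Y$, and that $\operatorname{Coker}P_\alpha$ embeds in $P_Z$ when $Z$ is the cone of $\alpha$. ∎

**Remark 2.3.** We have not yet used idempotent completeness. A triangulated category and its idempotent completion, which is triangulated [BS], have the same functors. The notions finitely generated, finitely presented and determined agree for the two categories. So each of (E) and (D) holds for one category if and only if it holds for the other.

**Auslander–Reiten triangles.** The category $\mathsf T$ is Krull–Schmidt if and only if all $\Gamma_X$ are semiperfect [K3, Corollary 4.4]. Assume this. The simple functors are then the pairwise non-isomorphic functors $S_C=P_C/\operatorname{rad}(-,C)$, where $C$ runs through the indecomposables up to isomorphism.

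Consider a triangle $\Sigma^{-1}Z\to B\to C\xrightarrow{w}Z$ with $C$ and $Z$ indecomposable. It is an *Auslander–Reiten triangle* if $w\neq0$ and $wf=0$ for every non-retraction $f$ ending in $C$ [Ha, I.4]. Equivalently, $\operatorname{Im}P_w$ is simple. This condition is self-dual by Lemma 2.1(d). Lemma 2.1(a) and its dual now give:

* **(AR1)** Such a triangle ends at $C$ if and only if $S_C$ is finitely presented.
* **(AR2)** Such a triangle starts at $\Sigma^{-1}Z$ if and only if $P_Z$ has a simple subfunctor, if and only if the simple quotient of $\operatorname{Hom}(Z,-)$ is finitely presented.

We say that $\mathsf T$ *has Auslander–Reiten triangles* if one starts and one ends at every indecomposable object.

**Chain conditions.** The module $\operatorname{Hom}(C,X)$ is a corner of the ring $\Gamma_{C\oplus X}$. Hence all endomorphism rings are right noetherian if and only if all $\Gamma_C$-modules $\operatorname{Hom}(C,X)$ are noetherian. The same holds with "artinian" in place of "noetherian". In a Krull–Schmidt category it suffices to test indecomposable $C$, since a submodule of $\operatorname{Hom}(\bigoplus C_i,X)$ is the direct sum of its components.

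## 3. Two sources of finiteness

**Proposition 3.1.** *Suppose that $\mathsf T$ satisfies* (E) *and that every simple covariant functor is finitely presented. Then all endomorphism rings are right artinian.*

*Proof.* Let $H_1\supseteq H_2\supseteq\cdots$ be submodules of $\operatorname{Hom}(C,Y)$ with intersection $H$. Then $U_H=\bigcap U_{H_n}$. By Lemmas 2.2(a) and 2.1(a), the functor $P_Y/U_H$ embeds in some $P_Z$. The functors $V_n=U_{H_n}/U_H$ thus form a descending chain of finitely generated subfunctors of $P_Z$ with zero intersection. It suffices to show that some $V_n$ is zero. Suppose not.

Let $N_n\subseteq\operatorname{Hom}(Z,-)$ consist of the morphisms $g$ with $P_g(V_n)=0$. These covariant subfunctors form an ascending chain, and none contains $1_Z$. Choose a maximal left ideal $\mathfrak m$ of $\Gamma_Z$ containing all $N_n(Z)$, and put
$$N(X)=\{g\colon Z\to X\mid hg\in\mathfrak m\text{ for all }h\colon X\to Z\}.$$
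Then $N$ contains every $N_n$. The quotient $\operatorname{Hom}(Z,-)/N$ is simple: each nonzero element is carried by some morphism to a nonzero element of $\Gamma_Z/\mathfrak m$, and this element generates the quotient.

By hypothesis and the dual of Lemma 2.1(a), this quotient embeds in some $\operatorname{Hom}(W,-)$. The image of $1_Z$ is a nonzero morphism $w\colon W\to Z$ such that $gw=0$ for all $g$ in $N$.

Write $V_n=\operatorname{Im}P_{\alpha_n}$, and let $\gamma_n$ be a weak cokernel of $\alpha_n$. Then $V_n=\operatorname{Ker}P_{\gamma_n}$, and $\gamma_n$ lies in $N_n$. Hence $\gamma_nw=0$, so $w\in V_n(W)$ for every $n$. This contradicts $\bigcap V_n=0$. ∎

**Proposition 3.2.** *Suppose that $\mathsf T$ is Krull–Schmidt, all endomorphism rings are right noetherian, and all simple functors are finitely presented.*

* *(a) For each indecomposable $C$ there is an indecomposable $\mathbb SC$, unique up to isomorphism, such that $S_C$ embeds in $P_{\mathbb SC}$. We have $P_{\mathbb SC}\cong Q_CE_C$, and $\mathbb S$ is injective on isomorphism classes.*
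* *(b) All endomorphism rings are right artinian.*
* *(c) Axiom* (E) *holds.*
* *(d) Axiom* (D) *holds if and only if $\mathbb S$ is surjective, if and only if $\mathsf T$ has Auslander–Reiten triangles.*

*Proof.* (a) Put $\Gamma=\Gamma_C$. By Lemma 2.1(a), $S_C$ embeds in $P_Z$ for some indecomposable $Z$. For any such $Z$ the embedding is essential, by Lemma 2.1(c). Therefore $P_Z$ is $C$-determined, and $I=\operatorname{Hom}(C,Z)$ is an essential extension of the simple $\Gamma$-module.

*Claim.* Let $L\subseteq\operatorname{Hom}(C,X)$ be a submodule. Then every $\Gamma$-linear map $\theta\colon L\to I$ is given by composition with a morphism $X\to Z$.

Since $L$ is finitely generated, it is the image of $\operatorname{Hom}(C,\alpha)$ for some $\alpha\colon C^n\to X$. The composite $\operatorname{Hom}(C,C^n)\to L\to I$ is induced by some $\psi\colon C^n\to Z$. Let $\kappa\colon K\to C^n$ be a weak kernel of $\alpha$. For every $\varphi\colon C\to K$ we have $\psi\kappa\varphi=\theta(\alpha\kappa\varphi)=0$. As $P_Z$ is $C$-determined, $\psi\kappa=0$. So $\psi$ factors through $\alpha$, which proves the claim.

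Taking $X=C$, Baer's criterion shows that $I$ is injective, so $I\cong E_C$. Taking $L=\operatorname{Hom}(C,X)$ shows that the monomorphism $P_Z\to Q_CI$ is surjective. Thus $P_Z\cong Q_CE_C$, which determines $Z$. Conversely, $Z$ determines $C$, since $S_C$ is the only simple subfunctor of $P_Z$.

(b) Keep this notation, and let $J=\operatorname{rad}\Gamma$. The module $I=\operatorname{Hom}(C,Z)$ is noetherian, so its ascending chain of submodules
$$\{x\in I\mid xJ^n=0\}=\operatorname{Hom}_\Gamma(\Gamma/J^n,I)$$
becomes stationary. Hence $\operatorname{Hom}_\Gamma(J^n/J^{n+1},I)=0$ for some $n$. As $I$ is a cogenerator, $J^n=J^{n+1}$, and Nakayama's lemma gives $J^n=0$. So every noetherian $\Gamma$-module has finite length. This applies to all $\operatorname{Hom}(C,X)$, and (b) follows.

(c) Let $F$ be finitely generated and determined by $\bigoplus C_i$, with each $C_i$ indecomposable. Then $F\to\bigoplus Q_{C_i}(F(C_i))$ is a monomorphism. Each $F(C_i)$ has finite length, so it embeds in a finite power of $E_{C_i}$. Therefore
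$$F\text{ embeds in a finite direct sum of functors }P_{\mathbb SC_i}.\tag{3.1}$$
Now apply Lemmas 2.1(a) and 2.2(a).

(d) Suppose that (D) holds and $Y$ is indecomposable. Apply (3.1) to $F=P_Y$. The embedding splits by Lemma 2.1(b), so $Y\cong\mathbb SC_i$ for some $i$. Conversely, if $\mathbb S$ is surjective, then every representable functor is determined, by (a). The last equivalence follows from (a), (AR1) and (AR2). ∎

## 4. Proof of Theorem A

The implication (1) ⇒ (2) is trivial.

**(2) or (3) ⇒ (4).** In both cases all simple covariant functors are finitely presented, by the dual of Lemma 2.2(a) or by (AR2). By Proposition 3.1, all endomorphism rings are right artinian. They are therefore semiperfect, and right noetherian by the Hopkins–Levitzki theorem. So $\mathsf T$ is Krull–Schmidt. The simple functors of both variances are finitely presented, so $\mathsf T$ has Auslander–Reiten triangles.

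**(4) ⇒ (5).** Proposition 3.2 gives everything except that the endomorphism rings are left artinian.

For $C$ indecomposable we have $\Gamma_{\mathbb SC}\cong\operatorname{End}_{\Gamma_C}(E_C)$. If $L$ is the simple $\Gamma_C$-module, then $\operatorname{Hom}_{\Gamma_C}(L,E_C)$ is a simple left module over this ring. Indeed, its nonzero elements are monomorphisms and $E_C$ is injective. By exactness,
$$\operatorname{length}_{\Gamma_{\mathbb SC}}\operatorname{Hom}(X,\mathbb SC)=\operatorname{length}_{\Gamma_C}\operatorname{Hom}(C,X)<\infty .$$
Every indecomposable has the form $\mathbb SC$, so all endomorphism rings are left artinian.

**(5) ⇒ (4).** The subfunctor of $Q_CE_C$ generated by the socle of $E_C$ lies in every nonzero subfunctor. It is therefore simple. It is nonzero at $C$, so it is isomorphic to $S_C$. Thus $S_C$ embeds in $P_{\mathbb SC}$, and in particular it is finitely presented. As $\mathbb S$ is surjective, (AR1) and (AR2) give all Auslander–Reiten triangles.

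**(4) ⇒ (1) and (3).** By Proposition 3.2, $\mathsf T$ satisfies (E) and (D). Since (4) implies (5), the endomorphism rings are also left noetherian. So $\mathsf T^{\mathrm{op}}$ satisfies (4), and hence (E) and (D).

Finally, $P_Z$ is $\mathbb S^{-1}Z$-determined by (5). The last assertion follows from Lemma 2.2(b). ∎

## 5. Proof of Theorem B

Suppose first that the representable functors have the stated description. They are then determined, so (D) holds.

Let $F$ be a $C$-determined quotient of $P_Y$. Replacing $C$ by $C\oplus Y$, we may assume that the $\Gamma_C$-module $\operatorname{Hom}(C,Y)$ is cyclic. Then $F(C)$ is cyclic, so $Q_CE(F(C))$ is representable. By (2.1) and Lemma 2.1(a), $F$ is finitely presented. Thus (E) holds.

Conversely, assume (E) and (D).

**Step 1. Every representable functor has the stated form.** Choose $C$ such that $P_Y$ is $C$-determined and $M=\operatorname{Hom}(C,Y)$ is cyclic. By (2.1), $P_Y$ is essential in $Q_CE(M)$.

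Let $x$ be an element of $Q_CE(M)$ at some object. The subfunctor $G$ generated by $P_Y$ and $x$ is finitely generated and $C$-determined. By (E) it is finitely presented, so $P_Y$ is a direct summand of $G$ by Lemma 2.1(b). Since $P_Y$ is essential, $G=P_Y$. Thus $P_Y=Q_CE(M)$.

In particular, every representable functor is injective, and every $\Gamma_Y$ is the endomorphism ring of an injective module.

**Step 2. If $F$ is finitely generated and $C$-determined, then $Q_CE(F(C))$ is representable.** By (E) and Lemma 2.1(a), there is a monomorphism $F\to P_Z$. By Step 1 it extends to a map $Q_CE(F(C))\to P_Z$. The extension is a monomorphism by (2.1), and it splits because its source is injective. Since $\mathsf T$ is idempotent complete, the source is representable.

Given a finitely generated $\Gamma_C$-module $M$, apply this to the subfunctor of $Q_CM$ generated by $M$. We find that $Q_CE(M)$ is representable. This proves the equivalence.

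**Step 3. $\mathsf T$ is Krull–Schmidt.** We use a standard theorem [La, Theorem 13.1]. If $A$ is the endomorphism ring of an injective module, then $A/\operatorname{rad}A$ is von Neumann regular, and idempotents lift modulo $\operatorname{rad}A$. By Step 1, this applies to all endomorphism rings in $\mathsf T$. It remains to show that $\Gamma_Y/J$ is semisimple, where $J=\operatorname{rad}\Gamma_Y$.

Let $\mathfrak m$ be a maximal right ideal of $\Gamma_Y$. By (E), $\mathfrak m=\alpha\operatorname{Hom}(Y,X)$ for some $\alpha\colon X\to Y$. Put $A=\Gamma_{X\oplus Y}$. Regularity of $A/\operatorname{rad}A$ gives $\sigma\colon Y\to X$ with $\alpha-\alpha\sigma\alpha\in\operatorname{rad}A$. For every $\varphi\colon Y\to X$ we obtain
$$\alpha\varphi-\alpha\sigma\alpha\varphi\in\Gamma_Y\cap\operatorname{rad}A=J.$$
Hence $\mathfrak m=\alpha\sigma\Gamma_Y+J$. So $\mathfrak m/J$ is a principal right ideal of a regular ring, and is therefore a direct summand.

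A ring in which all maximal right ideals are direct summands is semisimple, because no maximal right ideal contains its right socle. Thus $\Gamma_Y$ is semiperfect.

**Step 4. Goldie dimension.** Let $M=\operatorname{Hom}(C,Y)/H$. Step 2, applied to $P_Y/U_H$, shows that $Q_CE(M)$ is representable. By Step 3, the endomorphism ring of $E(M)$ is semiperfect. So $E(M)$ is a finite direct sum of indecomposable injective modules. ∎

## 6. Proofs of Theorem C and Corollary D

The main point is that scalars cannot act as the uniformiser of a discrete valuation ring does on the ring itself. We begin with a lemma in the style of Ulm's invariants.

**Lemma 6.1.** *Let $r$ be a central element of a ring $\Gamma$. Let $N$ be a $\Gamma$-module in which each element is killed by a power of $r$. If all quotients of $N$ have finite Goldie dimension, then $r^nN=r^{n+1}N$ for some $n$.*

*Proof.* Let $N_n$ be the kernel of $r^n$ on $N$. If $N=N_n+rN$ for some $n$, we are done. Otherwise the chain $N_n+rN$, whose union is $N$, does not become stationary. Choose integers $n_i\geq1$ for $i\geq1$, with $n_{i+1}\ge n_i+2$, and elements
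$$x_i\in N_{n_i}\setminus(N_{n_i-1}+rN).$$
The integers $b_i=n_i-i$ are non-negative and strictly increasing. Put
$$y_i=r^{i-1}x_i,\qquad B_i=r^iN+N_{b_i}.$$

For $j>i$ we have $y_j\in r^iN$. For $j<i$ we have $y_j\in N_{b_j+1}\subseteq N_{b_i}$. Thus $y_j\in B_i$ whenever $j\neq i$.

On the other hand, $y_i\notin B_i$. Indeed, $y_i-r^iz\in N_{b_i}$ would give $r^{n_i-1}(x_i-rz)=0$, contrary to the choice of $x_i$.

So the $y_i$ generate an infinite direct sum of nonzero submodules of $N/\bigcap B_i$. This is a contradiction. ∎

**Proposition 6.2.** *Let $\mathsf T$ be linear over any commutative ring $R$, and suppose that it has right determined morphisms. Then for every $r\in R$ and every indecomposable $G$, the endomorphism $r\cdot1_G$ is nilpotent or invertible.*

*Proof.* By Theorem B we may write $P_G=Q_CI$, where $I$ is an injective module over $\Gamma=\Gamma_C$. Since $\operatorname{End}_\Gamma(I)\cong\Gamma_G$, the module $I$ is indecomposable, hence uniform.

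For a $\Gamma$-module $N$, let $tN$ be the kernel of $N\to N[1/r]$. Put $I'=\operatorname{Hom}_\Gamma(\Gamma[1/r],I)$. There is a natural isomorphism
$$\operatorname{Hom}_\Gamma(N,I')\cong\operatorname{Hom}_\Gamma(N[1/r],I).\tag{6.1}$$
Thus $I'$ is injective, and $r$ acts invertibly on it.

**Step 1. $Q_CI'$ is representable.** By Theorem B it suffices to show that $I'$ has finite Goldie dimension, since it then has a finitely generated essential submodule.

Let $M=\Gamma/t\Gamma$, and let $Y$ represent $Q_CE(M)$. Then $\operatorname{Hom}(C,Y)=E(M)$. Multiplication by $r$ is injective on $M$, hence on $E(M)$. Its image in $E(M)$ is an injective and essential submodule, so $r$ acts bijectively on $E(M)$. Now (6.1) gives an isomorphism of right $\Gamma_Y$-modules
$$\operatorname{Hom}_\Gamma(E(M),I')\cong\operatorname{Hom}_\Gamma(E(M),I)=\operatorname{Hom}(Y,G).$$

Suppose that $I'$ contains an infinite direct sum of nonzero submodules $I_j$. Replacing them by injective envelopes inside $I'$, we may assume that they are injective. Since $tI_j=0$, there is a nonzero map $M\to I_j$, and it extends to $E(M)$. So the groups $\operatorname{Hom}_\Gamma(E(M),I_j)$ form an infinite direct sum of nonzero $\Gamma_Y$-submodules of $\operatorname{Hom}(Y,G)$. This contradicts Theorem B.

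**Step 2. A uniform bound on torsion.** Define the functor
$$F=\operatorname{Hom}_\Gamma(t\operatorname{Hom}(C,-),I).$$
By (6.1) and injectivity of $I$, there is an exact sequence $Q_CI'\to Q_CI\to F\to0$. By Step 1, $F$ is finitely presented. By (D), it is $C'$-determined for some $C'$.

By Theorem B, Lemma 6.1 applies to $N=t\operatorname{Hom}(C,C')$. Choose $n$ with $r^nN=r^{n+1}N$. An element of $F(C')=\operatorname{Hom}_\Gamma(N,I)$ that is killed by $r^{n+1}$ is then killed by $r^n$. Hence the subfunctor
$$r^nF\cap\operatorname{Ker}(r\colon F\to F)$$
vanishes at $C'$, and so it is zero. Consequently, for *every* object $X$, each element of $F(X)$ that is killed by a power of $r$ is killed by $r^n$.

**Step 3. Evaluation at a cone.** Let $X$ be a cone of $r^{n+1}\cdot1_C$. The long exact sequence shows that $\operatorname{Hom}(C,X)$ contains $\Gamma/r^{n+1}\Gamma$ and is killed by $r^{2n+2}$. Thus $F(X)=\operatorname{Hom}_\Gamma(\operatorname{Hom}(C,X),I)$ is killed by $r^{2n+2}$. By Step 2 it is killed by $r^n$.

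The group $F(X)$ maps onto
$$\operatorname{Hom}_\Gamma(\Gamma/r^{n+1}\Gamma,I)=\{x\in I\mid r^{n+1}x=0\}.$$
Therefore $r^nI\cap\operatorname{Ker}(r\colon I\to I)=0$. As $I$ is uniform, either $r^nI=0$ or $r$ acts injectively on $I$. In the second case it acts bijectively, since $I$ is an indecomposable injective module. ∎

### Proof of Theorem C

One direction is part of Theorem A. For the other, suppose that $\mathsf T$ has right determined morphisms. By Theorem B it is Krull–Schmidt, and by Lemma 2.2 its simple functors are finitely presented. By Proposition 3.2(d), condition (4) of Theorem A will follow once we show that $\operatorname{Hom}(C,X)$ is a noetherian $\Gamma_C$-module for all $X$ and all indecomposable $C$.

In case (a), axiom (E) shows that every submodule of $\operatorname{Hom}(C,X)$ is a quotient of some $\operatorname{Hom}(C,X')$. It is therefore finitely generated.

In case (b), put $\Gamma=\Gamma_C$, and let $\mathfrak q$ be the ideal of elements of $R$ that act nilpotently on $C$. By Proposition 6.2, all other elements act invertibly, so $\mathfrak q$ is prime. As $R$ is noetherian, $\mathfrak q^m\Gamma=0$ for some $m$.

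Filter $\operatorname{Hom}(C,X)$ by the powers of $\mathfrak q$. This is a finite filtration by $\Gamma$-submodules, and its factors are vector spaces over the residue field $k$ of $R_{\mathfrak q}$. It suffices to show that each factor $N$ is noetherian over $\Gamma$.

By Theorem B, some object $G$ represents $Q_CE_C$. The $R$-module $\operatorname{Hom}_\Gamma(N,E_C)$ is a subquotient of $\operatorname{Hom}(X,G)$. Over a noetherian ring, being generated by at most $\lambda$ elements passes to subquotients for every infinite cardinal $\lambda$. Hence
$$\dim_k\operatorname{Hom}_\Gamma(N,E_C)<2^{\aleph_0}.\tag{6.2}$$

Suppose that $H_0\subsetneq H_1\subsetneq\cdots$ are submodules of $N$, with union $H$. Since $E_C$ is an injective cogenerator, there are maps $\varphi_i\colon H\to E_C$ that vanish on $H_i$ but not on $H_{i+1}$. For $(a_i)\in k^{\mathbb N}$, the sum $\sum a_i\varphi_i$ is finite on each element of $H$. If $i$ is minimal with $a_i\ne0$, then the sum is nonzero on $H_{i+1}$.

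Thus $k^{\mathbb N}$ embeds in $\operatorname{Hom}_\Gamma(H,E_C)$, which is a quotient of $\operatorname{Hom}_\Gamma(N,E_C)$. But $\dim_kk^{\mathbb N}\ge2^{\aleph_0}$: in $k^{\mathbb Q}$, the characteristic functions of the sets $\mathbb Q\cap(-\infty,s)$, for $s\in\mathbb R$, are linearly independent. This contradicts (6.2). ∎

### Proof of Corollary D

Assume first that all morphism modules have finite length over $R$. We show that intrinsic Serre duality is then equivalent to the existence of a Serre functor.

For $C$ indecomposable, $D\Gamma_C$ is an injective right $\Gamma_C$-module of finite length. Its socle is $D(\Gamma_C/\operatorname{rad}\Gamma_C)$, which is simple because $D$ preserves length over $R$. So $E_C\cong D\Gamma_C$, and by adjunction
$$Q_CE_C\cong D\operatorname{Hom}(C,-).$$
Hence a Serre functor gives intrinsic Serre duality.

Conversely, intrinsic Serre duality gives isomorphisms $P_{\mathbb SX}\cong D\operatorname{Hom}(X,-)$ for all $X$. By Yoneda's lemma they make $\mathbb S$ a functor. It is essentially surjective by definition, and fully faithful because $D$ is a duality on modules of finite length.

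By Theorem A, it remains to show that right determined morphisms force finite length over $R$. Theorem C applies in both cases, so each $\operatorname{Hom}(C,X)$ has finite length over $\Gamma_C$. It therefore suffices to show that the division ring $\Delta=\Gamma_C/\operatorname{rad}\Gamma_C$ has finite length over $R$, for $C$ indecomposable.

In case (a), $\Delta$ is a finitely generated module over the image $\bar R$ of $R$. The inverse of a nonzero element of $\bar R$ is thus integral over $\bar R$, and so lies in $\bar R$. Hence $\bar R$ is a field, and $\Delta$ has finite length.

In case (b), an element $x\in\Delta\setminus R$ would be transcendental over $R$. The elements $(x-a)^{-1}$, for $a\in R$, would then be linearly independent, contradicting $\dim_R\Delta<|R|$. So $\Delta=R$. This is Amitsur's well-known argument. ∎

## 7. Examples

**7.1. The bound in Corollary D(b) is sharp over $\mathbb C$.** The category $\mathsf D^b(\operatorname{mod}\mathbb C(t))$ has intrinsic Serre duality with $\mathbb S$ the identity, so it has determined morphisms. Its nonzero morphism spaces have dimension $2^{\aleph_0}$ over $\mathbb C$.

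**7.2. A Serre functor does not suffice without finite length.** Let $R=k[[t]]$ for a field $k$, and let $\Lambda=R\ltimes E_R$ be the trivial extension, as in [Os]. Then $D\Lambda\cong\Lambda$ as $\Lambda$-modules. In $\mathsf T=\mathsf K^b(\operatorname{proj}\Lambda)$ we therefore have natural isomorphisms
$$D\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(Y,X\otimes_\Lambda D\Lambda)\cong\operatorname{Hom}(Y,X).$$
So the identity is a Serre functor. Also $P_X\cong Q_X(D\Gamma_X)$, so (D) holds in $\mathsf T$ and in $\mathsf T^{\mathrm{op}}\simeq\mathsf T$.

The morphism modules are Matlis reflexive and countably generated over $R$, but $\Lambda$ is not artinian. By Theorem C, axiom (E) fails. Thus Krause's equivalence does not extend verbatim to the reflexive setting of [LN]. The example also shows that (E) cannot be replaced by (D) in Theorem A(2).

**7.3. The permutation $\mathbb S$ need not come from an autoequivalence.** By work of Dowbor, Ringel and Simson [DRS] and of Schofield [Sc], there is a hereditary artinian ring $\Lambda$ of Coxeter type $I_2(5)$ with the following properties. It has exactly five indecomposable modules $M_1,\dots,M_5$, and there are almost split sequences
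$$0\to M_1\to M_2^3\to M_3\to0,\qquad 0\to M_3\to M_4^2\to M_5\to0.$$

Over a ring of finite representation type, the Hom and $\operatorname{Ext}^1$ functors of finitely generated modules have finite length in each variable [Au2]. Hence so do the representable functors of both variances on $\mathsf T=\mathsf D^b(\operatorname{mod}\Lambda)$. Their simple quotients are therefore finitely presented, and $\mathsf T$ satisfies Theorem A(4).

Since $\Lambda$ is hereditary, the two sequences give Auslander–Reiten triangles. So $\Sigma^{-1}\mathbb SM_5=M_3$. No autoequivalence sends $M_5$ to $M_3$, because the sources of their minimal right almost split morphisms have two and three indecomposable summands respectively.
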